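# Sharp solvability conditions for the power flow equations in distribution networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bolognani and Zampieri gave an explicit condition under which the AC power flow equations have a solution close to their linearization. The strongest later condition of this kind, due to Cui and Sun, uses the row sums and absolute row sums of the matrix $Z\operatorname{diag}(\bar s)$. We determine how much these data can certify. If $\eta$ and $\xi$ are their largest moduli, solvability is guaranteed exactly on the region $27\eta^2\le4(1-\xi)^3$. We also obtain the optimal error bound and an optimal criterion that takes phases into account. Finally, we prove that for radial networks, and for meshed networks with a common R/X ratio, it suffices that the product $\eta\xi$ be small. On these two classes the gain over the Cui–Sun condition is unbounded.

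## 1. Setting and previous results

A *network* is a connected graph on buses $0,\dots,n$, without shunts, with line impedances $z_e\ne0$ satisfying $\arg z_e\in[0,\pi/2]$, and with power injections $s\in\mathbb C^n\setminus\{0\}$. Bus $0$ is the slack bus. The matrix $Z$ is the inverse of the admittance matrix with row and column $0$ removed. Dividing voltages by $v_0$ and powers by $|v_0|^2$, we assume $v_0=1$.

A bus is *loaded* if $s_j\ne0$. The other non-slack buses inject no current. Put $\iota(v)=1/\bar v$ and $A=Z\operatorname{diag}(\bar s)$. The power flow equations are

$$v_i=1+\sum_{j\text{ loaded}}A_{ij}u_j,\qquad u_j=\iota(v_j).\tag{1}$$

Iterating (1) is called the *Z-bus iteration*. The *data* of a row $a$ are $\delta(a)=(\sum_ja_j,\sum_j|a_j|)$. Let $(h_i,x_i)$ be the data of row $i$ of $A$, and set

$$\eta=\max_i|h_i|,\qquad \xi=\max_ix_i .$$

Then $0<\eta\le\xi$, and $1+h$ is the linear approximation of $v$. We write $\|\cdot\|$ for the maximum norm, and $D(c,r)$ and $\bar D(c,r)$ for open and closed discs.

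The following sufficient conditions are known.

* Bolognani and Zampieri [1] require $b:=\max_i\|Z_{i\bullet}\|_2\|s\|_2<1/4$. They prove $|v_i-1-h_i|\le4b\|Z_{i\bullet}\|_2\|s\|_2$. See [2] for a refinement.
* Wang, Bernstein, Le Boudec and Paolone [3] require $\xi<1/4$. Note that $\xi\le b$.
* Dvijotham, Nguyen and Turitsyn [4] require $\sqrt\eta+\sqrt\xi\le1$.
* Cui and Sun [5, Theorem 3.1] require

$$\max_i\gamma_i+2\eta\xi<1,\qquad \xi-\eta\le1,\qquad\text{where }\gamma_i=2(x_i-\operatorname{Re}h_i)-x_i^2-|h_i|^2.\tag{2}$$

Condition (2) contains the preceding ones up to boundary cases. To my knowledge it is the strongest explicit condition for general networks that needs no solved operating point. Tests built around a solved operating point, such as [6, 7], use additional information and are not compared here.

For networks that are both radial and of common R/X ratio, solvability is equivalent to the feasibility of a convex program [8]. Lossless radial networks are treated in [9].

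## 2. New results

Fix an interval $\mathcal I\subset[0,\pi/2]$ of positive length, however short. An *$\mathcal I$-network* is a network with $\arg z_e\in\mathcal I$ for every line.

### Arbitrary networks

**Theorem 1 (the exact region).** Let $0<H\le X$, and consider the class of networks with $\eta\le H$ and $\xi\le X$.

**(a)** Suppose that

$$27H^2\le4(1-X)^3,\tag{3}$$

and let $t_-\le t_+$ be the positive roots of $p(t)=t^3-(1-X)t+H$. Every network in the class has a solution with

$$\|v-1\|\le t_-,\qquad |v_i-1-h_i|\le\frac{t_-^2|h_i|+t_-x_i}{1-t_-^2}\le t_--H .$$

If (3) is strict, this is the only solution with $\|v-1\|<t_+$, and the Z-bus iteration converges to it from every point of that polydisc.

**(b)** If (3) is strict, the suprema of $\|v-1\|$ and $\|v-1-h\|$ for this solution, over the $\mathcal I$-networks in the class, are exactly $t_-$ and $t_--H$.

**(c)** If (3) fails, some $\mathcal I$-network in the class has no solution at all.

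For $H=X=b<1/4$ we have $p(t)=(t+1)(t^2-t+b)$. Part (a) then recovers the existence result of [1], with the constant $4$ in its error bound replaced by $(1-t_-)^{-2}<4$.

Condition (2) also uses the phases of the $h_i$. The next theorem uses them optimally. Let $K$ be a compact subset of $\{(h,x)\in\mathbb C\times\mathbb R:|h|\le x\}$ containing $(0,0)$, which represents the slack bus. For $U\subset\mathbb C$, let $\Phi(U)$ be the closure of the set of all finite sums

$$1+\sum_ja_ju_j,\qquad \delta(a)\in K,\quad u_j\in U.$$

A *trap* for $K$ is a nonempty bounded open convex set $U\subset\mathbb C$ with $0\notin\Phi(U)$ and $\iota(\Phi(U))\subset U$. This is a condition in the plane, independent of $n$.

**Theorem 2 (the optimal criterion with phases).**

**(a)** If $U$ is a trap, every network whose loaded buses have data in $K$ has exactly one solution with all $u_j\in U$. The Z-bus iteration converges to it from every start with all $u_j\in U$, including $v=1$.

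**(b)** If $K$ has no trap, then for every $\varepsilon>0$ there is an $\mathcal I$-network with no solution whose loaded buses have data within $\varepsilon$ of $K$. It can be chosen with $\eta\le\max_K|h|+\varepsilon$ and $\xi\le\max_Kx+\varepsilon$.

**(c)** Let $r>0$ and $\nu=|c|^2-r^2>0$. The disc $D(c,r)$ is a trap if

$$|\nu(1+ch)-c|<r(1-\nu x)\qquad\text{for all }(h,x)\in K.\tag{4}$$

The Cui–Sun condition (2) implies (4), with $c=1$ and a suitable $r$, for $K=\{(0,0)\}\cup\{(h_i,x_i):1\le i\le n\}$.

By (b), a valid test can accept all networks with data near $K$ only if $K$ has a trap.

### Structured networks

In a radial network, let $P_k$ be the set of lines on the path from $0$ to $k$. A line $e$ has endpoints $e^-$ (nearer to $0$) and $e^+$. Let $T_e$ be the set of buses in the subtree rooted at $e^+$. Define

$$J_e=\sum_{j\in T_e}\bar s_j,\qquad R_{kj}=\sum_{e\in P_k\cap P_j}|z_e|,\qquad \omega_{ke}=(R_{ke^-}+R_{ke^+})|z_e|,$$

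$$\lambda=\max_k\Big(\sum_e\omega_{ke}|J_e|^2\Big)^{1/2},\qquad \hat W_k=1+2\operatorname{Re}h_k .$$

Let $m_-$ and $m_+$ be the minimum and maximum of $\hat W_k$ over $k\ge1$.

**Theorem 3 (radial networks, arbitrary R/X ratios).**

**(a)** If $4\lambda\le m_-$, there is a solution with $0\le\hat W_k-|v_k|^2\le4\lambda^2/m_-$ for all $k$. It is the only solution whose line currents satisfy $\max_k\sum_e\omega_{ke}|I_e|^2<m_-/4$.

**(b)** If the angles $\arg z_e$ differ by at most $\phi<\pi/2$ and any solution exists, then $\lambda\le2m_+/\cos\phi$.

**(c)** Always $\lambda^2\le8\eta\xi$. In particular, (a) applies if $\sqrt{\eta\xi}\le1/14$.

So when the $\hat W_k$ lie in a fixed band around $1$ and $\phi$ is bounded away from $\pi/2$, the explicit number $\lambda$ decides the solvability of each individual radial network up to a constant factor.

**Theorem 4 (common R/X ratio, arbitrary topology).** Suppose all lines have the same angle and $\sqrt{\eta\xi}\le1/6$. Then there is exactly one solution with $\|v-1-h\|\le1/9$, and it satisfies $\|v-1-h\|\le4\eta\xi$.

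By Theorem 1(c) with $X=1$, no condition of the form $\eta\xi\le\text{const}$ is sufficient for general meshed networks, even if their R/X ratios are arbitrarily close to one another.

**Example (the improvements are strict).** Take the path $0,1,2$ with resistances $1$ and $\epsilon$, and $s=(P,-P)$ with $P>0$. This is a generator next to a load. Then

$$h=(0,-\epsilon P),\qquad \eta=\epsilon P,\qquad \xi=x_2=(2+\epsilon)P,\qquad \lambda^2=\eta\xi.$$

Every pair $0<\eta<\xi$ occurs in this family, and (2) forces $\sqrt\eta+\sqrt\xi<1$.

* At $\xi=1/2$, condition (2) needs $\eta<0.086$. Theorem 1 allows $\eta\le0.136$.
* Condition (2) always needs $P<1/2$. Theorems 3 and 4 allow $P$ of order $\epsilon^{-1/2}$, which is the true order by Theorem 3(b). For $\epsilon=10^{-4}$, Theorem 3 allows $P\le17.6$.

**Scope.** The optimality in Theorems 1 and 2 is over networks of all sizes, and the extremal networks have widely spread impedance magnitudes. The constants $1/14$ and $1/6$ are not claimed to be optimal. The two-bus network shows that neither can exceed $1/4$.

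## 3. Sufficiency for arbitrary networks

We use the following form of the Earle–Hamilton theorem [10].

**(EH)** *Let $\Omega$ be a bounded convex domain in a finite-dimensional complex space. If a holomorphic map sends $\Omega$ into a compact subset of $\Omega$, it has a unique fixed point, and its iterates converge to that point from every start.*

The use of holomorphy to prove uniqueness of power flow solutions is due to Cui and Sun [5].

**Proof of Theorem 2(a).** Let $m$ be the number of loaded buses. The map $F(u)_j=\iota(1+(Au)_j)$ is antiholomorphic on $U^m$, and its image lies in the compact subset $\iota(\Phi(U))^m$.

By (EH), $F\circ F$ has a unique fixed point $u^*$, which attracts all of $U^m$. Since $F(u^*)$ is also fixed by $F\circ F$, it equals $u^*$. Hence both the even and the odd iterates of $F$ converge to $u^*$. Finally, $(0,0)\in K$ gives $1\in\Phi(U)$, so $1\in U$. ∎

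**Proof of Theorem 2(c).** If $\delta(a)=(h,x)$ and all $u_j\in\bar D(c,r)$, then

$$\Big|\sum_ja_ju_j-ch\Big|\le rx.\tag{5}$$

Also $\iota(D(c,r))=D(c/\nu,r/\nu)$, a disc that omits $0$. Condition (4) says that $\bar D(1+ch,rx)$ lies in this disc. Since $K$ is compact and $\iota$ is an involution, $D(c,r)$ is a trap.

Now assume (2) and let $c=1$. If $\eta<\xi$, take $r^2=\eta/\xi$. Then $\nu x_i\le\xi-\eta\le1$ and

$$|h_i|^2/r^2+r^2x_i^2\le2\eta\xi<1-\gamma_i .$$

If $\eta=\xi$, take $r$ slightly below $1$. We still have $\nu x_i\le1$ and $|h_i|^2/r^2+r^2x_i^2<1-\gamma_i$.

With $\nu=1-r^2$, expansion gives

$$r^2(1-\nu x_i)^2-|\nu(1+h_i)-1|^2=\nu\big[r^2(1-\gamma_i)-|h_i|^2-r^4x_i^2\big]>0 .$$

This proves (4) at $(h_i,x_i)$. At $(0,0)$, condition (4) reads $r^2<r$, which holds. ∎

**Proof of Theorem 1(a).** Put

$$K(H,X)=\{(h,x):|h|\le H,\ |h|\le x\le X\},\qquad g(t)=\frac{H+Xt}{1-t^2}.$$

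For $0\le t<1$, the difference $g(t)-t$ has the sign of $p(t)$. Minimizing $p$ shows that it has a positive root exactly when (3) holds. In that case $t_+<1$.

Let $c=1/(1-t^2)$, so that $\iota(\bar D(1,t))=\bar D(c,ct)$. By (5), the Z-bus map sends $\{\|v-1\|\le t\}$ into $\{\|v-1\|\le g(t)\}$.

For $t=t_-$, Brouwer's theorem gives a solution in this polydisc. By (5) it satisfies

$$|v_i-1-h_i|\le(c-1)|h_i|+ct_-x_i\le g(t_-)-H=t_--H.$$

For $t_-<t<t_+$ we have $g(t)<t$, so $D(c,ct)$ is a trap for $K(H,X)$. Theorem 2(a), with $t\uparrow t_+$, gives uniqueness and convergence. ∎

These three proofs apply to an arbitrary complex matrix $A$. They therefore also cover shunts, after normalization by the no-load voltage as in [1, 3].

## 4. Optimality

We first build unsolvable equations with triangular matrices, and then approximate those matrices by networks.

For a square matrix $B$, call $u$ a *solution of $B$* if

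$$\bar u_j\,\big(1+(Bu)_j\big)=1\quad\text{for all }j.\tag{6}$$

The *loaded block* of a matrix is its principal submatrix indexed by the nonzero columns. A network is solvable exactly when the loaded block of $A$ has a solution.

**Lemma 5.** Let $B$ be lower triangular with all diagonal entries nonzero. Its solution set is compact. If that set is empty, no matrix sufficiently close to $B$ has a solution.

*Proof.* Let $B_k\to B$, and let $u^k$ solve $B_k$. It suffices to show that $(u^k)$ is bounded, because every limit point solves $B$.

Otherwise, along a subsequence, $\|u^k\|\to\infty$ and $u^k/\|u^k\|\to y\ne0$. Dividing (6) by $\|u^k\|^2$ gives $\bar y_j(By)_j=0$ for all $j$. At the first index with $y_j\ne0$, this reads $B_{jj}|y_j|^2=0$, a contradiction. ∎

The next lemma uses the fact that passive networks with two kinds of elements can have voltage gain above one, as Epstein showed for RC networks [11]. We also need to control the data at all the auxiliary buses.

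**Lemma 6.** Let $\mathcal B$ be the set of rows $a$ with $|\sum a_j|\le H$ and $\sum|a_j|\le X$. Let $B$ be lower triangular with all diagonal entries nonzero. Suppose every row of $B$ lies in $\mathcal B$, both with and without its diagonal entry. Then there is a sequence of $\mathcal I$-networks whose loaded blocks tend to $B$, with $\limsup\eta\le H$ and $\limsup\xi\le X$.

*Proof.* Call a square matrix $M$ *attainable* if it is a limit of matrices $A$ of $\mathcal I$-networks in which $s_j=0$ whenever column $j$ of $M$ vanishes. We include the empty matrix, which represents the slack bus alone. We construct an attainable $M$ with loaded block $B$ and all rows in $\mathcal B$.

*Step 1: adding a bus.* Let $\psi$ be the midpoint of $\mathcal I$, and put $y=e^{-\mathrm i\psi}$. Fix $\theta_0=\frac12+\mathrm i\tau$ with $0<\tau<\frac12$ so small that $\psi\pm\arg\theta_0\in\mathcal I$. Note that $1-\theta_0=\bar\theta_0$ and $\frac12<|\theta_0|<1$.

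Let $M$ be attainable, and let $a,a'$ be its rows at buses $j,k$, where the slack bus has row $0$. We claim that

$$\begin{pmatrix}M&0\\ \theta a+(1-\theta)a'&d\end{pmatrix}\quad\text{is attainable for }\theta\in[0,1]\cup\{\theta_0\},\ d\in\mathbb C.\tag{7}$$

Take a network approximating $M$, with matrix $A$ and grounded admittance matrix $Y$. Join a new bus to $j$ and $k$ by admittances $\epsilon\theta y$ and $\epsilon(1-\theta)y$. Use a single line of admittance $\epsilon y$ if $j=k$ or $\theta\in\{0,1\}$. Give the new bus the conjugate injection $\epsilon yd$. The result is an $\mathcal I$-network.

Put $q=\theta e_j+(1-\theta)e_k$, where the $e_j$ are the coordinate vectors and $e_0=0$. The new matrices satisfy $Y'A'=\operatorname{diag}(\bar s,\epsilon yd)$. Dividing the last row by $\epsilon y$ gives

$$\begin{pmatrix}Y+O(\epsilon)&O(\epsilon)\\-q^T&1\end{pmatrix}A'=\operatorname{diag}(\bar s,d).$$

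Hence $A'\to\left(\begin{smallmatrix}A&0\\q^TA&d\end{smallmatrix}\right)$ as $\epsilon\to0$. Letting $A\to M$ proves (7).

*Step 2: producing a prescribed row.* We use induction on the size $m$ of $B$. Suppose $M$ has been built for the leading block of size $m-1$. Ignoring zero columns, regard its rows as vectors in $\mathbb C^{m-1}$.

Let $\mathcal R$ consist of $0$ and all rows obtainable from $M$ by finitely many operations (7) with $d=0$, with every intermediate row in $\mathcal B$. These operations do not change existing rows, so two constructions can be carried out one after the other. Thus $\mathcal R$ is convex, and

$$a,a'\in\mathcal R,\quad \theta_0a+\bar\theta_0a'\in\mathcal B\quad\Longrightarrow\quad\theta_0a+\bar\theta_0a'\in\mathcal R.\tag{8}$$

If $a\in\mathcal R$, then (8) with $a'=0$ gives $\theta_0^ka\in\mathcal R$ for all $k\geq 0$. The powers of the nonreal number $\theta_0$ lie in no closed half-plane bounded by a line through $0$, so their convex hull is a neighbourhood of $0$. The rows of the leading block span $\mathbb C^{m-1}$. By convexity, $\mathcal R$ is a neighbourhood of $0$ in $\mathbb C^{m-1}$.

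Let $a\in\mathcal B$ be the last row of $B$ without its diagonal entry. For some $r>0$ we have $\zeta a\in\mathcal R$ whenever $|\zeta|\le r$. The identity

$$\zeta a=\theta_0\,\frac{\zeta a}{2\theta_0}+\bar\theta_0\,\frac{\zeta a}{2\bar\theta_0}$$

and (8) allow us to replace $r$ by $\min(1,2|\theta_0|r)$. Since $2|\theta_0|>1$, finitely many repetitions give $a\in\mathcal R$.

One more operation (7), with $\theta=1$ and $d=B_{mm}$, completes the induction. ∎

A strictly lower triangular matrix has at most one solution. Solvable matrices of this kind can be *concatenated* as follows. Suppose each of the numbers $u_1,\dots,u_k$ is an entry of the solution of such a matrix, and $v=1+\sum a_ju_j\ne0$. Take the direct sum of these $k$ matrices, and append a row with the entries $a_j$ in the corresponding columns, together with a zero column. The result is strictly lower triangular, and $\iota(v)$ is an entry of its solution.

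**Proof of Theorem 2(b).** It suffices to prove the statement with $3\varepsilon$ in place of $\varepsilon$. Let $E$ be the set of all entries of solutions of strictly lower triangular matrices whose rows have data at distance less than $\varepsilon$ from $K$. The zero matrix shows that $1\in E$.

*The set $E$ is unbounded.* Let $v\in\Phi(E)$. Every $v'\in D(v,\varepsilon)$ can be written as

$$v'=1+\sum a_ju_j+a'\cdot1,\qquad \delta(a)\in K,\quad u_j\in E,\quad |a'|<\varepsilon.$$

By concatenation, $\iota(v')\in E$ whenever $v'\ne0$.

If $E$ were bounded, it would follow that $v\ne0$ and $\iota(v)\in\operatorname{int}E$. Splitting a coefficient into nonnegative fractions of itself preserves the data of a row, so $\Phi(\operatorname{conv}E)=\Phi(E)$. Therefore $\operatorname{conv}(\operatorname{int}E)$ would be a trap, contrary to the hypothesis.

*A matrix all of whose solutions are large.* Choose a strictly lower triangular $N$ as above whose solution has $\|u\|>1/\varepsilon$. For small $d\in(0,\varepsilon)$, every solution of $N+d\,\mathrm{Id}$ has $\|u\|>1/\varepsilon$. Otherwise a limit as $d\to0$ would give a second solution of $N$. Fix such a $d$, and let $\Sigma$ be the solution set of $N+d\,\mathrm{Id}$. It is compact by Lemma 5.

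*Removing these solutions.* Given $u^\circ\in\Sigma$, choose $j$ with $|u_j^\circ|>1/\varepsilon$. Consider a new row with entry $-1/u_j^\circ$ in column $j$ and diagonal entry $-d$. Its voltage $v$ must satisfy

$$|v|^2+d=(1-u_j/u_j^\circ)\,\bar v .$$

This is impossible when $|1-u_j/u_j^\circ|<2\sqrt d$, an inequality that defines an open neighbourhood of $u^\circ$. Finitely many such neighbourhoods cover $\Sigma$. Appending the corresponding rows gives a lower triangular matrix $B$ with nonzero diagonal entries and no solution.

Every row of $B$, with or without its diagonal entry, has data within $2\varepsilon$ of $K$. For the appended rows this uses $(0,0)\in K$. Apply Lemma 6 with $H=\max_K|h|+2\varepsilon$ and $X=\max_Kx+2\varepsilon$. By Lemma 5, the resulting networks are eventually unsolvable, and they eventually satisfy the required bounds with $3\varepsilon$. ∎

**Proof of Theorem 1(b) and (c).** Let $(H',X')=(1-\epsilon)(H,X)$ with $\epsilon>0$ small, and let $K'=K(H',X')$. Write $g_\epsilon$ for the corresponding function $g$.

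Let $0\le t<1$ and $c=1/(1-t^2)$. Every point of $\bar D(1,g_\epsilon(t))$ has the form $1+ch+ctX'\zeta$ with $|h|\le H'$ and $|\zeta|\le1$. Choose $a=(a_1,a_2)$ with $\delta(a)=(h,X')$, and put $u_j=c+ct\zeta e^{-\mathrm i\arg a_j}$. The point then equals $1+a_1u_1+a_2u_2$. Thus

$$\bar D(1,g_\epsilon(t))\subset\big\{1+a_1u_1+a_2u_2:\ \delta(a)\in K',\ u_j\in\iota(\bar D(1,t))\big\}.\tag{9}$$

Define $t_0=0$, and $t_{k+1}=g_\epsilon(t_k)$ as long as $t_k<1$. This sequence increases.

For (c), take $\epsilon$ so small that $(H',X')$ violates (3). Then $g_\epsilon(t)>t$ on $[0,1)$ and $g_\epsilon(t)\to\infty$ as $t\to1$, so some $t_k\ge1$. If $U$ were a trap for $K'$, then (9) and induction would give $\bar D(1,t_k)\subset\Phi(U)$, and hence $0\in\Phi(U)$. So $K'$ has no trap. Theorem 2(b), with $\varepsilon=\epsilon H$, gives the required network.

For (b), the $t_k$ converge to the smallest fixed point of $g_\epsilon$, which tends to $t_-$ as $\epsilon\to0$. By (9) and concatenation, for each $k$ there is a strictly lower triangular $N$ with data in $K'$ whose solution has a voltage with $|v_j-1|=t_k$.

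Apply Lemma 6 to $N+d\,\mathrm{Id}$ with bounds $(H'+d,X'+d)$, and let $d\downarrow0$. We obtain $\mathcal I$-networks in the class whose loaded blocks tend to $N$. Their solutions from part (a) have bounded $u$, so they converge to the unique solution of $N$.

Letting $k\to\infty$ and $\epsilon\to0$ gives $\sup\|v-1\|=t_-$. The second supremum follows from $\|v-1-h\|\ge\|v-1\|-H$. ∎

## 5. Radial networks: proof of Theorem 3

We use the branch flow equations of Baran and Wu [12]. The one-sided bound $|v_k|^2\le\hat W_k$ is well known; see [13]. Testing solvability by a potential of the squared linear flow is in the spirit of Kalton and Verbitsky [14].

**The equations.** Write $f\prec e$ if line $f$ lies strictly downstream of line $e$. For a solution, put

$$I_e=(v_{e^+}-v_{e^-})/z_e,\qquad \ell_e=|I_e|^2,\qquad S_e=\bar v_{e^+}I_e,\qquad W_k=|v_k|^2.$$

Then $W_0=1$ and $\bar v_{e^-}I_e=S_e-\bar z_e\ell_e$. Kirchhoff's and Ohm's laws give

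$$\begin{aligned}S_e&=\bar s_{e^+}+\sum_{f:\,f^-=e^+}(S_f-\bar z_f\ell_f),\\ W_{e^-}&=W_{e^+}-2\operatorname{Re}(z_eS_e)+|z_e|^2\ell_e,\\ W_{e^+}\ell_e&=|S_e|^2.\end{aligned}\tag{10}$$

Conversely, suppose (10) holds with $W_0=1$ and all $W_k>0$. The last two equations give $|1-z_eS_e/W_{e^+}|^2=W_{e^-}/W_{e^+}$. So the rules $v_0=1$ and $v_{e^-}=v_{e^+}(1-z_eS_e/W_{e^+})$ define voltages with $|v_k|^2=W_k$ and $I_e=S_e/\bar v_{e^+}$. The first equation of (10) then says that $v$ solves the power flow equations. It is the only solution with these $S,W,\ell$.

Since $Z_{kj}=\sum_{e\in P_k\cap P_j}z_e$, the first two equations of (10) are equivalent to

$$S_e=J_e-\sum_{f\prec e}\bar z_f\ell_f,\qquad W_k=\hat W_k-\sum_fC_{kf}\ell_f,\tag{11}$$

where $C_{kf}=\operatorname{Re}[(Z_{kf^-}+Z_{kf^+})\bar z_f]$ and $Z_{k0}=0$. If the line angles differ by at most $\phi\le\pi/2$, then

$$0\le\omega_{kf}\cos\phi\le C_{kf}\le\omega_{kf}.\tag{12}$$

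**The key estimate.** For a complex vector $\ell$ indexed by the lines, define

$$\|\ell\|_*=\max_k\sum_e\omega_{ke}|\ell_e|,\qquad M_e=\sum_{f\prec e}|z_f||\ell_f|.$$

The first expression is a norm. Exchanging the order of summation gives

$$\sum_e\omega_{ke}|\ell_e|=\sum_{e\in P_k}|z_e|\big(|z_e||\ell_e|+2M_e\big).\tag{13}$$

In particular, $\sum_{e\in P_j}|z_e|M_e\le\|\ell\|_*/2$ for every $j$.

If $f\prec e$, then $R_{ke^-}+R_{ke^+}\le R_{kf^-}+R_{kf^+}$. Expanding one factor $M_e$ therefore gives

$$\sum_e\omega_{ke}M_e^2\le\sum_f\omega_{kf}|\ell_f|\sum_{e:\,f\prec e}|z_e|M_e\le\tfrac12\|\ell\|_*^2.\tag{14}$$

**Proof of (a).** Write $m=m_-$. On the complex ball $\|\ell\|_*<m/4$, define the holomorphic map

$$F(\ell)_e=\frac{\big(J_e-\sum_{f\prec e}\bar z_f\ell_f\big)\big(\bar J_e-\sum_{f\prec e}z_f\ell_f\big)}{\hat W_{e^+}-\sum_fC_{e^+f}\ell_f}.$$

The denominator has modulus at least $3m/4$, and the numerator has modulus at most $(|J_e|+M_e)^2$. Minkowski's inequality and (14) give

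$$\|F(\ell)\|_*\le\frac4{3m}\Big(\lambda+\frac{\|\ell\|_*}{\sqrt2}\Big)^2.\tag{15}$$

Since $\lambda\le m/4$ and $(1+1/\sqrt2)^2<3$, the map $F$ sends the ball into a strictly smaller ball. By (EH) it has a unique fixed point $\ell$, which is the limit of the iterates of $0$.

These iterates are real and nonnegative. Because $4\lambda^2/m\le\lambda$, (15) shows by induction that their norms are at most $4\lambda^2/m$. Defining $S$ and $W$ by (11), we obtain a solution of (10) with $W>0$. The voltage bounds follow from (12).

Any solution with $\|\ell\|_*<m/4$ has $W>0$ and gives a fixed point of $F$. This proves uniqueness.

**Proof of (b).** Take any solution. From $W_k\ge0$, (11) and (12), we get $\|\ell\|_*\le m_+/\cos\phi$ and $W_k\le m_+$ for $k\ge1$. Hence $|J_e|\le|S_e|+M_e\le\sqrt{m_+\ell_e}+M_e$. By Minkowski's inequality and (14),

$$\lambda\le\sqrt{m_+\|\ell\|_*}+\|\ell\|_*/\sqrt2\le2m_+/\cos\phi.$$

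**Proof of (c).** Since $h_{f^+}-h_{f^-}=z_fJ_f$, summation by parts gives

$$\bar z_e|J_e|^2+2\sum_{f\prec e}\bar z_f|J_f|^2=\sum_{j\in T_e}(2\bar h_j-\bar h_{e^+}-\bar h_{e^-})\,\bar s_j .$$

Complex numbers in one quadrant satisfy $\sum|\zeta|\le\sqrt2\,|\sum\zeta|$. Therefore

$$|z_e||J_e|^2+2\sum_{f\prec e}|z_f||J_f|^2\le4\sqrt2\,\eta\sum_{j\in T_e}|s_j|,\qquad R_{kj}\le\sqrt2\,|Z_{kj}|.$$

By (13) with $\ell_e=|J_e|^2$,

$$\lambda^2\le4\sqrt2\,\eta\max_k\sum_jR_{kj}|s_j|\le8\eta\xi.$$

Finally, $m_-\ge1-2\eta$ and $4\lambda+2\eta\le(4\sqrt8+2)\sqrt{\eta\xi}<14\sqrt{\eta\xi}$. ∎

## 6. Common R/X ratio: proof of Theorem 4

Put $\beta=\eta\xi\le1/36$. Then $\eta\le1/6$.

### The case $\xi\le1/2$

We apply Theorem 1 with $(H,X)=(\eta,\xi)$. Considering $\xi\le1/3$ and $\xi>1/3$ separately gives $\eta+\xi/3\le5/18$. Hence $p(1/3)=\eta+\xi/3-8/27<0$. So (3) is strict and $t_+>1/3>\eta+1/9$, which gives the asserted uniqueness.

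Let $t=\eta(1+4\xi)\le5/18$. Then

$$p(t)=\eta\big[t\,\eta(1+4\xi)^2-\xi(3-4\xi)\big].$$

We have $\eta(1+4\xi)^2\le\xi(1+8\eta+16\beta)\le25\xi/9$ and $3-4\xi\ge1$. So $p(t)<0$, and therefore $t_--\eta\le4\beta\le1/9$.

### The case $\xi>1/2$

Now $\eta<1/18$. We write $v=w+h/\bar w$ and solve for $w$. This substitution is modelled on the ansatz used for controlled rough paths [15].

**Notation.** Let $\psi$ be the common line angle. Let $b_{ij}$ be the modulus of the admittance between $i$ and $j$. For functions on $\{0,\dots,n\}$ and $i\ge1$, put

$$(Lf)_i=\sum_jb_{ij}(f_i-f_j),\qquad \Gamma(f,f')_i=\sum_jb_{ij}(f_i-f_j)(f'_i-f'_j),\qquad Q(f)=\Gamma(f,\bar f).$$

The product rule is $L(ff')=fLf'+f'Lf-\Gamma(f,f')$.

Let $G$ be the inverse of the grounded Laplacian, and set $(G\mu)_0=0$. The entries of $G$ are nonnegative, $f=f_0+GLf$, and $Z=e^{\mathrm i\psi}G$. With $\sigma=e^{\mathrm i\psi}\bar s$ and $h_0=0$, we have $Lh=\sigma$. For nonzero voltages, equation (1) reads $Lv=\sigma/\bar v$.

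Write $\langle\mu\rangle=\|G|\mu|\|$ and $[f]=\langle Lf\rangle$. Then $\|f-f_0\|\le[f]$ and $[h]=\xi$. Also $[\bar f]=[f]$, because $L$ is real.

If $f_0=0$, the product rule gives $GQ(f)=2G\operatorname{Re}(\bar fLf)-|f|^2$. Hence, for every $f$,

$$\langle Q(f)\rangle\le2\|f-f_0\|\,[f].\tag{16}$$

**The transformed equation.** Let $w_0=\tilde w_0=1$ and $\|w-1\|,\|\tilde w-1\|\le1/8$. Put $c=1/\tilde w$ and

$$T(w,\tilde w)=1+G\left(-\frac{\sigma\bar h}{\tilde w(w\tilde w+\bar h)}-hLc+\Gamma(h,c)\right).$$

When $\tilde w=\bar w$, the function $v=w+hc$ has no zeros, and

$$Lv=Lw+c\sigma+hLc-\Gamma(h,c),\qquad \frac1{\bar v}-c=-\frac{\bar h}{\bar w(|w|^2+\bar h)}.$$

So $v$ solves (1) if and only if $w=T(w,\bar w)$.

**The estimate.** Let $\rho=7/8$ and $t=[\tilde w]$. By (16),

$$\langle Q(h)\rangle\le2\beta,\qquad \langle Q(\tilde w)\rangle\le\min(t/4,\,2t^2).$$

We bound $\langle\cdot\rangle$ for the three terms in $T$. The first contributes at most

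$$\frac{\beta}{\rho(\rho^2-1/18)}\le1.61\beta.$$

For the second, the identity

$$(Lc)_i=-\frac{(L\tilde w)_i}{\tilde w_i^2}-\sum_jb_{ij}\frac{(\tilde w_i-\tilde w_j)^2}{\tilde w_i^2\tilde w_j}$$

gives

$$\langle hLc\rangle\le\tfrac1{18}\big(\rho^{-2}+\tfrac14\rho^{-3}\big)t\le0.094\,t.$$

For the third, $Q(c)\le\rho^{-4}Q(\tilde w)$ and the Cauchy–Schwarz inequality give

$$\langle\Gamma(h,c)\rangle\le\rho^{-2}\sqrt{2\beta\cdot2t^2}\le0.436\,t.$$

Altogether,

$$[T(w,\tilde w)]\le1.61\beta+0.53\,[\tilde w].\tag{17}$$

In particular, every solution of $w=T(w,\bar w)$ with $\|w-1\|\le1/8$ satisfies

$$[w]\le3.5\beta<1/8.\tag{18}$$

**Existence.** Let $\Omega=\{w:w_0=1,\ [w]<1/8\}$. The map

$$\mathcal T(w,\tilde w)=\Big(T(w,\tilde w),\ \overline{T(\overline{\tilde w},\bar w)}\Big)$$

is holomorphic on $\Omega\times\Omega$. Since $1.61/36+0.53/8<1/9$, (17) shows that its image lies in a compact subset of $\Omega\times\Omega$. By (EH) it has a unique fixed point.

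The map $\mathcal T$ commutes with the involution $(w,\tilde w)\mapsto(\overline{\tilde w},\bar w)$, so the fixed point has $\tilde w=\bar w$. Thus $v=w+h/\bar w$ solves (1). By (18),

$$\|v-1-h\|\le(1+\eta/\rho)\|w-1\|\le4\beta\le1/9.$$

**Uniqueness.** Let $v$ be any solution with $\|v-1-h\|\le1/9$. For each $i\ge1$, the map $\zeta\mapsto v_i-h_i/\bar\zeta$ sends $\bar D(1,1/8)$ into itself, because $1/9+\eta/7<1/8$. By Brouwer's theorem, $v=w+h/\bar w$ for some $w$ with $w_0=1$ and $\|w-1\|\le1/8$.

Then $w=T(w,\bar w)$, and $w\in\Omega$ by (18). So $(w,\bar w)$ is the unique fixed point of $\mathcal T$, and $v$ is the solution found above. ∎
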